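\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{algo}[thm]{Algorithm}
\newtheorem{Assumptions}[thm]{Assumptions}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\Ot}{\widetilde{O}}
\allowdisplaybreaks

\begin{document}

\title{A segment-wise algorithm that beats backward induction for finite-horizon Markov decision processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Backward induction solves a Markov decision process with $N$ states, $n$ state-action pairs, a fixed transition matrix and horizon $T$ in $O(TnN)$ operations. We adapt the segment-wise dynamic programming idea of Bender and Meyer (arXiv, 2023) to obtain a polynomially faster randomized algorithm, whose cost is polylogarithmic in the inverse accuracy. For $T\le\sqrt N$, the whole problem costs no more than polylogarithmically many products of an $n\times N$ and an $N\times T$ matrix, and for a bounded number of actions we prove a matching reduction in the other direction. For $T\le N^{0.321}$, this cost is almost linear in the size of the transition matrix. For long horizons, the cost per time step drops from $nN$ to $nN^{0.528}$. Zero-sum stochastic games are covered as well, with the exponent $0.67$.
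\end{abstract}

\section{Introduction}

We study the cost of solving dynamic programming equations of the form
\begin{equation}\label{eq:bellman}
v_t(s)=\max_{a\in\cA(s)}\Big\{r_t(s,a)+\sum_{s'}P(s,a;s')\,v_{t+1}(s')\Big\},\qquad t=T-1,\dots,0,
\end{equation}
with a given terminal vector $v_T$. They describe a Markov decision process with $N$ states, $n$ state-action pairs and horizon $T$, in which the rewards $r_t$ may vary with time while the transition matrix $P$ is fixed. The number $v_t(s)$ is the best expected reward available from date $t$ on, and the maximizing actions form an optimal policy; see \citet{puterman}. Inventory control, the pricing of Bermudan options on a Markov chain, and time-bounded reachability in probabilistic verification all lead to \eqref{eq:bellman}.

Since \citet{bellman}, the standard method has been backward induction. It multiplies $P$ by one vector per date and so takes $O(TnN)$ operations, although the input consists of only $O(nN+nT)$ numbers. What is known about faster methods depends on the regime. For infinite-horizon problems with discount factor $\gamma$, variance-reduced value iteration reaches high accuracy at cost $nN+n(1-\gamma)^{-3}$ up to logarithms \citep{swwy}. The exponent $3$ was lowered to $2$ by \citet{jksw24}; see also \citet{jksw25} and \citet{gst}. For a finite horizon, there are sampling methods whose cost is polynomial in the inverse accuracy \citep{swwy,swwyy,li}. If there is only one action, the recursion is linear and one can use repeated squaring \citep{keller}, at the price of multiplying $N\times N$ matrices.

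For \eqref{eq:bellman} at high accuracy, we know of no earlier algorithm that improves polynomially on backward induction. There are two obstacles. First, the methods for stationary problems do not transfer: once time is made part of the state, the transition table has $TnN$ entries, and even a linear-time solver gains nothing. Second, $v_t$ is a nonlinear function of $Pv_{t+1}$, so the $T$ products appear to be inherently sequential. A general method for computing such products one after another in amortized time $N^{2-c}$, $c>0$, would refute the online matrix-vector conjecture of \citet{hkns}.

We show that backward induction can nevertheless be beaten. Our starting point is the scheme of \citet{bm} for backward SDEs. They cut the time grid into segments, apply a multi-step method \citep{gt} inside each segment, and link consecutive segments as in a one-step method \citep{lgw}. The segment length is then tuned to balance two competing costs. We carry this design over to \eqref{eq:bellman}. All dates of a segment are treated together: we multiply $P$ by guesses for all their value vectors in one fast matrix product, and then improve the guesses in a backward sweep that only samples from $P$. Long segments make the products cheap, and short segments make the sampling cheap. The best segment length is about $N^{0.53}$, and it reduces the cost per date from $nN$ to $nN^{0.528}$. For $T\le\sqrt N$ and a bounded number of actions, we determine the complexity of the problem up to logarithmic factors: it is that of one rectangular matrix product. For longer horizons a gap between the upper and the lower bound remains, which we describe in Section~\ref{sec:rates}.

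Several other ingredients also come from earlier work. The iteration on a segment has the form of the parareal method \citep{lmt}, with a sampled transition matrix as the coarse propagator. Sampling only the difference from a periodically refreshed reference vector is the variance reduction of \citet{swwy}. For linear problems, the geometric convergence of repeated Monte Carlo corrections goes back to \citet{halton}; see also \citet{gm}. Summing conditional variances along trajectories is a technique used by \citet{amk}. Batching predicted queries into one matrix product and correcting them online occurs in dynamic algorithms with predictions \citep{bfnp,hssy}, where the predictions are part of the input. What is new here is that the recursion produces its own predictions, together with the proof that they improve geometrically when the sample size is only linear in the segment length.

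Section~\ref{sec:setup} fixes the setting and explains the idea, and Section~\ref{sec:algo} gives the algorithm. Section~\ref{sec:rates} states the main results and optimizes the segment length. Section~\ref{sec:example} constructs the example behind the lower bound. The proofs of the upper bounds are in Section~\ref{sec:error}.

\section{Setup and motivation}\label{sec:setup}

Let $\cS$ be a set of $N\ge2$ states and let $\cZ$ be a set with $n\ge N$ elements. Let $P\in[0,1]^{\cZ\times\cS}$ be a matrix whose rows sum to one. We write $\|\cdot\|$ for the maximum norm, so that $\|Pw\|\le\|w\|$. Given $v_T\in\R^\cS$ and maps $F_t:\R^\cZ\to\R^\cS$, we consider the recursion
\begin{equation}\label{eq:rec}
v_t=F_t(Pv_{t+1}),\qquad t=T-1,\dots,0,
\end{equation}
under the following standing assumptions.

\begin{Assumptions}\label{ass}
For every $t\in\{0,\dots,T-1\}$:
\begin{itemize}
\item[$(A_L)$] $\|F_t(g)-F_t(g')\|\le\|g-g'\|$ for all $g,g'\in\R^\cZ$.
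\item[$(A_b)$] $\|F_t(0)\|\le1$ and $\|v_T\|\le1$.
\item[$(A_c)$] $F_t$ can be evaluated with $c_F$ operations.
\end{itemize}
\end{Assumptions}

\noindent We distinguish three cases of increasing generality.
\begin{itemize}
\item[(L)] \emph{Linear recursions.} Here $\cZ=\cS$ and $F_t(g)=r_t+g$ with $\|r_t\|\le1$.
\item[(D)] \emph{Decision processes.} Here $\cZ=\{(s,a):s\in\cS,\ a\in\cA(s)\}$ and
\[
F_t(g)(s)=\max_{a\in\cA(s)}\{r_t(s,a)+g(s,a)\},\qquad \|r_t\|\le1 .
\]
This is \eqref{eq:bellman}. Discounting and optimal stopping are included by adding an absorbing state.
\item[(G)] \emph{General recursions} satisfying Assumptions~\ref{ass}. The main example is a zero-sum stochastic game \citep{shapley}. There $\cZ$ consists of triples $(s,a,b)$, and $F_t(g)(s)$ is the value of the matrix game $(r_t+g)(s,\cdot,\cdot)$.
\end{itemize}
In cases (L) and (D), and for turn-based games, $c_F=O(n)$. In case (D), a policy $\pi=(\pi_t)_{t<T}$ assigns an action $\pi_t(s)$ to each date and state. Its value is given by $v^\pi_T=v_T$ and $v_t^\pi(s)=(r_t+Pv^\pi_{t+1})(s,\pi_t(s))$. It is \emph{$\varepsilon$-optimal} if $\|v_t^\pi-v_t\|\le\varepsilon$ for all $t$.

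We count arithmetic operations, comparisons, memory accesses and draws of uniform random numbers or indices at unit cost. Finite precision is treated in Section~\ref{sec:round}. By $\MM(n,N,k)$ we denote the cost of a given algorithm for multiplying an $n\times N$ by an $N\times k$ matrix, with the convention $\MM(n,N,k)\ge n(N+k)$.

Our aim is an approximate solution in the following sense.

\begin{defi}
A sequence $(g_t,u_t)_{0\le t<T}$ is an \emph{$\eta$-solution} if, with $u_T:=v_T$,
\[
u_t=F_t(g_t)\quad\text{and}\quad\|g_t-Pu_{t+1}\|\le\eta\qquad\text{for all }t<T.
\]
\end{defi}

\begin{lem}\label{lem:eta}
Every $\eta$-solution satisfies $\|u_t-v_t\|\le T\eta$ for all $t$. In case {\rm(D)}, a policy for which $\pi_t(s)$ maximizes $(r_t+g_t)(s,\cdot)$ is $2T\eta$-optimal. In a zero-sum game, strategies that are optimal in the matrix games $(r_t+g_t)(s,\cdot,\cdot)$ guarantee the value up to $2T\eta$.
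\end{lem}

To motivate the algorithm, suppose that guesses $u_1,\dots,u_T$ for all value vectors are available. Then $Pu_1,\dots,Pu_T$ form a single matrix product, which is much cheaper than $T$ separate matrix-vector products. We would like to compute better vectors $u'_t$ by running through \eqref{eq:rec} and writing
\begin{equation}\label{eq:split}
Pu'_{t+1}=Pu_{t+1}+P(u'_{t+1}-u_{t+1}).
\end{equation}
Only the last term has to be computed sequentially. It is an expectation, so it can be estimated by sampling from the rows of $P$. The sampling error is proportional to the size of the correction $u'-u$, and so it shrinks as the guesses improve.

The sampling errors do, however, accumulate over time. For a decision process, we shall need about $T$ samples per row and date to halve the error. Treating all dates together thus costs $nT^2$ for the sampling, which for $T>N$ is worse than backward induction. At the other extreme, treating one date at a time needs no sampling and gains nothing from matrix multiplication. As in \citet{bm}, we interpolate between these extremes by working on segments.

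\section{Segment-wise correction algorithm}\label{sec:algo}

Fix a segment length $k\in\{1,\dots,T\}$ and consider the coarse grid
\[
\mathcal G_k:=\{\max(T-jk,0):\ j=0,1,2,\dots\}.
\]
Its consecutive points $p<q$ divide the dates into $\lceil T/k\rceil$ segments $\{p,\dots,q-1\}$ of length at most $k$.

An \emph{empirical matrix} $\widehat P$ with sample size $m$ is obtained by drawing, independently for each $z\in\cZ$, independent states $S_1(z),\dots,S_m(z)$ with law $P(z;\cdot)$, and setting
\[
(\widehat Pw)(z):=\frac1m\sum_{j=1}^m w(S_j(z)),\qquad w\in\R^\cS.
\]
After $O(nN)$ operations of preprocessing, the alias method \citep{vose} produces each sample in $O(1)$ operations. Drawing $\widehat P$ and applying it to a vector then costs $O(nm)$.

\begin{algo}\label{alg}
Choose $k$, a sample size $m$, a number of rounds $I$ and a tolerance $\eta$. Set $u_T:=v_T$. Process the segments $\{p,\dots,q-1\}$ from the last to the first as follows.
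\begin{itemize}
\item[1)] Set $u_q^i:=u_q$ for $i=0,\dots,I$. For $p\le t<q$, set $g^0_t:=0$ and $u_t^0:=F_t(0)$.
\item[2)] For $i=1,\dots,I$:
\begin{itemize}
\item[a)] Compute $Pu^{i-1}_{p+1},\dots,Pu^{i-1}_{q}$ by one matrix product.
\item[b)] For $t=q-1,\dots,p$, draw a new independent empirical matrix $\widehat P^i_t$ with sample size $m$ and set
\[
g_t^i:=Pu^{i-1}_{t+1}+\widehat P_t^i\big(u^i_{t+1}-u^{i-1}_{t+1}\big),\qquad u_t^i:=F_t(g_t^i).
\]
\end{itemize}
\item[3)] Compute $Pu^{I}_{p+1},\dots,Pu^{I}_{q}$ by one matrix product. If $\|g_t^I-Pu^I_{t+1}\|\le\eta$ for all $p\le t<q$, accept $(g_t,u_t):=(g_t^I,u_t^I)$ for these dates and go to the next segment. Otherwise, return to 1).
\end{itemize}
\end{algo}

\noindent We call one pass through 1)--3) an \emph{attempt}. For $k=1$ the sampled term vanishes and the algorithm reproduces backward induction. For $k=T$ all dates are corrected together. Because of the test in 3), the output is always an $\eta$-solution, and only the running time is random.

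\section{Convergence rates and analysis of the complexity}\label{sec:rates}

We first give a cost bound for an arbitrary segment length and then optimize it. For $\eta\in(0,1]$, put
\begin{equation}\label{eq:par}
\begin{gathered}
I:=\big\lceil\log_2(36NT^3/\eta)\big\rceil,\qquad \ell:=\big\lceil\ln(4nTI)\big\rceil,\\
m:=\begin{cases}10&\text{in case (L)},\\ 200\,k\ell&\text{in case (D)},\\ 18\,k^2\ell&\text{in case (G)}.\end{cases}
\end{gathered}
\end{equation}

\begin{thm}\label{thm:main}
Under the standing assumptions and with the parameters \eqref{eq:par}, each attempt of Algorithm~\ref{alg} is accepted with conditional probability at least $1/2$, given the past. The algorithm returns an $\eta$-solution after an expected number of
\begin{equation}\label{eq:cost}
O\Big(\Big\lceil\frac Tk\Big\rceil\, I\,\big(\MM(n,N,k)+knm+kc_F\big)\Big)
\end{equation}
operations. The implied constant is absolute.
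\end{thm}

\noindent The three terms in \eqref{eq:cost} account for the matrix products, the sampling and the evaluations of $F_t$. The accuracy enters only through $I$ and $\ell$. By Lemma~\ref{lem:eta}, we may take $\eta=\varepsilon/(2T)$ to reach an accuracy $\varepsilon\in(0,1]$. From now on, $\Ot$ hides a fixed power of $\log(2nT/\varepsilon)$.

To obtain numerical exponents, let $\omega(\alpha)$ be the infimum of all $\beta$ such that an $N\times N$ and an $N\times\lceil N^\alpha\rceil$ matrix can be multiplied with $O(N^\beta)$ operations. We use the bounds
\begin{equation}\label{eq:omega}
\omega(0.321)=2,\qquad\omega(0.528)<2.056,\qquad\omega(1)<2.372
\end{equation}
of \citet{vxxz}. Since $\omega$ is convex \citep{lr}, they also give $\omega(0.335)<2.004$.

\begin{thm}\label{thm:mdp}
For a decision process, an $\varepsilon$-optimal policy and vectors $u_t$ with $\|u_t-v_t\|\le\varepsilon$ for all $t$ can be computed at the following expected cost.
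\begin{itemize}
\item[(i)] If $T\le\sqrt N$, the cost is $\Ot(\MM(n,N,T))$. In particular, if $T\le N^{0.321}$, it is $\Ot(nN^{1+\delta})$ for every fixed $\delta>0$.
\item[(ii)] For every $T$, the cost is $\Ot(nN^{1.056}+TnN^{0.528})$.
\end{itemize}
\end{thm}

\noindent Thus a process with horizon $N^{0.321}$ can be solved almost as fast as its transition matrix can be read. For $T\ge N^{0.528}$, the gain over backward induction is a factor $N^{0.472}$, up to logarithms. The other two cases read as follows.

\begin{thm}\label{thm:other}
Vectors $u_t$ with $\|u_t-v_t\|\le\varepsilon$ for all $t$ can be computed at the following expected cost.
\begin{itemize}
\item[(i)] In case {\rm(L)}, the cost is $\Ot(\MM(N,N,T))$ for every $T$.
\item[(ii)] In case {\rm(G)}, the cost is $\Ot(\MM(n,N,T)+Tc_F)$ if $T\le N^{1/3}$, and it is $\Ot(nN^{1.005}+TnN^{0.67}+Tc_F)$ for every $T$.
\end{itemize}
For a zero-sum game, the same computation yields $\varepsilon$-optimal strategies, provided that $c_F$ includes the cost of finding optimal strategies in the matrix games.
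\end{thm}

\noindent The next result shows that matrix multiplication cannot be avoided, even if there are no running rewards.

\begin{thm}\label{thm:lower}
Let $1\le L\le N$ and $R\ge1$ be integers, and put $\kappa:=R^2NL$. Let $B$ and $C$ be matrices of size $N\times N$ and $N\times L$ with entries in $\{0,\dots,R\}$. With $O(N^2)$ operations one can construct a decision process with at most $4N+2$ states, at most two actions per state, $r_t=0$ and horizon $L+2$, which has the following properties.
\begin{itemize}
\item[(i)] Approximations of its value vectors with error at most $1/(4\kappa)$ give the product $BC$ by scaling and rounding.
\item[(ii)] Every $1/(4\kappa)$-optimal policy displays the positions of the nonzero entries of $BC$.
\end{itemize}
Property {\rm(i)} can also be achieved with one action per state.
\end{thm}

\noindent Section~\ref{sec:round} shows that Algorithm~\ref{alg} needs matrix products only for integers of polylogarithmic length. Consider, then, a bounded number of actions, $T\le\sqrt N$ and inverse polynomial accuracy. By Theorems~\ref{thm:mdp} and~\ref{thm:lower}, computing the value vectors is \emph{equivalent} to multiplying an $N\times N$ by an $N\times T$ matrix of $O(\log N)$-bit integers. The equivalence holds up to polylogarithmic factors and constant changes in the dimensions, whatever the true cost of matrix multiplication may be. By Theorem~\ref{thm:other}, it also holds for games with $T\le N^{1/3}$ and for linear recursions with $T\le N$.

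We now explain the choice of the segment length for long horizons. Put $k=\lceil N^\alpha\rceil\le T$ and ignore factors $N^{o(1)}$ and logarithms. Splitting $P$ into $\lceil n/N\rceil$ square blocks, the cost per date in case (D) becomes
\[
\max\big\{nN^{\omega(\alpha)-1-\alpha},\ nN^{\alpha}\big\}.
\]
The first term is nonincreasing in $\alpha$, because $\omega(\alpha+h)\le\omega(\alpha)+h$. The second term is increasing. The best exponent therefore solves
\[
\omega(\alpha_{\rm opt})=1+2\alpha_{\rm opt},\qquad\text{and so}\qquad \tfrac12\le\alpha_{\rm opt}<0.528 .
\]
The same equation governs the shortest path algorithm of \citet{zwick}. In case (G), the equation is $\omega(\alpha_{\rm opt})=1+3\alpha_{\rm opt}$, which gives $1/3\le\alpha_{\rm opt}<0.335$. In case (L), the sampling never dominates, and one segment is enough.

These results leave two questions open. First, for a decision process with a bounded number of actions and $T=N$, our upper bound is $\Ot(N^{2.528})$, while Theorem~\ref{thm:lower} only shows that a square matrix product is needed, which costs $O(N^{2.372})$. We do not know which bound is closer to the truth. Second, backward induction exploits sparsity, and our bounds do not improve on it if $P$ has at most $N^{0.528}$ nonzero entries per row.

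\section{Worst-case example}\label{sec:example}

Our results are asymptotic and rest on fast matrix multiplication, so we report no numerical experiments. Instead, we give the example that proves Theorem~\ref{thm:lower}.
\\[0.2cm]
\emph{Construction:}\\
The states are $d_1,\dots,d_N$, $x_1,\dots,x_N$, $y_1,\dots,y_N$, $c_1,\dots,c_L$ and two absorbing states $\partial$ and $\partial'$. Only the states $d_i$ have two actions. The transitions are as follows.
\begin{itemize}
\item From $d_i$, action $1$ leads to $x_i$ and action $0$ leads to $\partial'$.
\item From $x_i$, the process moves to $y_j$ with probability $B_{ij}/(RN)$, and to $\partial$ with the remaining probability.
\item From $y_j$, it moves to $c_l$ with probability $C_{jl}/(RL)$, and to $\partial$ with the remaining probability.
\item From $c_l$, it moves to $c_{l-1}$, where $c_0:=\partial$.
\end{itemize}
The horizon is $T=L+2$ and all running rewards are zero. The terminal vector equals $1$ at $c_1$, equals $1/(2\kappa)$ at $\partial'$, and vanishes elsewhere.
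\\[0.2cm]
\emph{Values:}\\
The states $c_l$ act as a clock: $v_{T-h}(c_l)$ equals $1$ if $l=h+1$ and $0$ otherwise. Hence, for $1\le h\le L$,
\[
v_{T-h}(y_j)=\frac{C_{jh}}{RL},\qquad
v_{T-h-1}(x_i)=\sum_{j=1}^N\frac{B_{ij}}{RN}\,\frac{C_{jh}}{RL}=\frac{(BC)_{ih}}{\kappa}.
\]
If $\|u_t-v_t\|\le1/(4\kappa)$ for all $t$, then $(BC)_{ih}$ is the integer closest to $\kappa\, u_{T-h-1}(x_i)$. This proves (i). The argument does not involve the states $d_i$, which may be deleted.
\\[0.2cm]
\emph{Policies:}\\
In state $d_i$ at date $T-h-2$, action $1$ is worth $(BC)_{ih}/\kappa$ and action $0$ is worth $1/(2\kappa)$. These numbers differ by at least $1/(2\kappa)$. A $1/(4\kappa)$-optimal policy therefore chooses action $1$ exactly when $(BC)_{ih}\neq0$. This proves (ii). \qed

\section{Error analysis}\label{sec:error}

We first reduce Theorem~\ref{thm:main} to a bound for the error of the iterates within one attempt. Sections~\ref{sec:G}--\ref{sec:L} prove this bound in the three cases. Section~\ref{sec:final} completes the proofs of the upper bounds, and Section~\ref{sec:round} deals with rounding.

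\subsection{Preliminaries and key tools}

Let $0\le p<q\le T$. Suppose that $u_t=F_t(Pu_{t+1}+\xi_t)$ and $\bar v_t=F_t(P\bar v_{t+1})$ for $p\le t<q$, and that $u_q=\bar v_q$. By $(A_L)$, we have $\|u_t-\bar v_t\|\le\|\xi_t\|+\|u_{t+1}-\bar v_{t+1}\|$, and hence
\begin{equation}\label{eq:stab}
\|u_t-\bar v_t\|\le\sum_{j=t}^{q-1}\|\xi_j\| .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:eta}]
The first claim is \eqref{eq:stab} with $p=0$, $q=T$ and $\xi_t=g_t-Pu_{t+1}$. For the second, let $F^\pi_t(g)(s):=(r_t+g)(s,\pi_t(s))$. These maps satisfy $(A_L)$, and $F_t^\pi(g_t)=F_t(g_t)=u_t$. So $(g_t,u_t)$ is also an $\eta$-solution of the recursion that defines $v^\pi$, and $\|u_t-v^\pi_t\|\le T\eta$. The triangle inequality gives the claim. For the maximizing player of a game, apply the same argument to
\[
F^\pi_t(g)(s):=\min_b\sum_a\pi_t(a|s)\,(r_t+g)(s,a,b),
\]
whose recursion gives the payoff guaranteed by $\pi$. The minimizing player is treated symmetrically.
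\end{proof}

From now on, we fix one attempt on a segment $\{p,\dots,q-1\}$ and condition on everything that happened before it. In particular, $u_q$ is deterministic. Accepted vectors satisfy $\|u_t\|\le1+\|g_t\|\le2+\|u_{t+1}\|$, so
\begin{equation}\label{eq:check}
\|u_q\|\le1+2T\le3T.
\end{equation}
Let $\bar v$ be the exact solution of \eqref{eq:rec} on the segment with $\bar v_q=u_q$. For $0\le i\le I$, define the \emph{errors} and the \emph{defects} by
\[
e_t^i:=u_t^i-\bar v_t,\qquad \cE_i:=\max_{p\le t\le q}\|e^i_t\|,\qquad \xi^i_t:=g^i_t-Pu^i_{t+1}.
\]
Then $e^i_q=0$ and $u^i_t=F_t(Pu^i_{t+1}+\xi_t^i)$. For $i=0$, we have $\xi^0_t=-Pu^0_{t+1}$. Thus $(A_b)$, \eqref{eq:check} and \eqref{eq:stab} give
\begin{equation}\label{eq:init}
\|\xi_t^0\|\le3T,\qquad\cE_0\le3T^2.
\end{equation}
For $i\ge1$, step 2b) gives the identity on which the analysis rests:
\begin{equation}\label{eq:defect}
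\xi^i_t=(\widehat P^i_t-P)\,w^i_{t+1},\qquad w^i_{t+1}:=e^i_{t+1}-e^{i-1}_{t+1}.
\end{equation}
The vector $w^i_{t+1}$ is determined before $\widehat P^i_t$ is drawn, and $\|w^i_{t+1}\|\le\cE_i+\cE_{i-1}$. In particular,
\begin{equation}\label{eq:crude}
\max_{p\le t<q}\|\xi_t^I\|\le2(\cE_I+\cE_{I-1}).
\end{equation}
The attempt is accepted exactly when the left-hand side is at most $\eta$. So it suffices to show that $\cE_i$ decays geometrically.

For $w\in\R^\cS$ and $z\in\cZ$, let $\sigma(w)(z)$ be the standard deviation of $w$ under $P(z;\cdot)$, that is,
\[
\sigma^2(w):=P(w^2)-(Pw)^2,
\]
with squares taken entrywise. Adding a constant to $w$ or changing its sign does not affect $\sigma(w)$, and $\sigma(w+w')\le\sigma(w)+\sigma(w')$.

\begin{lem}\label{lem:conc}
Each of the following two statements holds with probability at least $1/2$, simultaneously for all $1\le i\le I$, $p\le t<q$ and $z\in\cZ$:
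\begin{align}
|\xi^i_t(z)|&\le\sqrt{\frac{2\ell}m}\,(\cE_i+\cE_{i-1}),\label{eq:hoeff}\\
|\xi^i_t(z)|&\le\sqrt{\frac{2\ell}m}\,\sigma(w^i_{t+1})(z)+\frac{4\ell}{3m}\,(\cE_i+\cE_{i-1}).\label{eq:bern}
\end{align}
\end{lem}

\begin{proof}
Let $\overline X$ be the mean of $m$ independent copies of a random variable $X$ with $|X|\le b$ and variance $\varsigma^2$. By the inequalities of Hoeffding and Bernstein \citep[Chapter~2]{blm}, each of the bounds
\[
|\overline X-\E X|\le b\sqrt{2\ell/m},\qquad
|\overline X-\E X|\le\varsigma\sqrt{2\ell/m}+\frac{4b\ell}{3m}
\]
fails with probability at most $2e^{-\ell}$. We apply this to \eqref{eq:defect} with $b=\|w^i_{t+1}\|$, conditionally on the samples drawn before $\widehat P^i_t$. A union bound over $(i,t,z)$ gives a failure probability of at most $2nkIe^{-\ell}\le1/2$ for each statement.
\end{proof}

\subsection{Error in the general case}\label{sec:G}

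\begin{lem}\label{lem:G}
Let $m=18k^2\ell$. If \eqref{eq:hoeff} holds for all $i,t,z$, then $\cE_i\le3T^2\,2^{-i}$ for $0\le i\le I$.
\end{lem}

\begin{proof}
We have $\sqrt{2\ell/m}=1/(3k)$. So \eqref{eq:stab} and \eqref{eq:hoeff} give $\cE_i\le(\cE_i+\cE_{i-1})/3$, that is, $\cE_i\le\cE_{i-1}/2$. Now use \eqref{eq:init}.
\end{proof}

\subsection{Error for decision processes}\label{sec:D}

In case (D), we save a factor $k$ in the sample size by bounding the sum of the variances in \eqref{eq:bern} along trajectories. This sum can be large for policies that take poor actions. Defects at such actions are harmless, however, as long as they are smaller than the loss caused by the action. We build this observation into the way the defects are measured.

Define the \emph{gaps}
\[
\Delta_t(s,a):=\bar v_t(s)-(r_t+P\bar v_{t+1})(s,a)\ge0 .
\]
There is a policy $\pi^*$ on the segment with $\Delta_t(s,\pi^*_t(s))=0$ for all $t$ and $s$. Subtracting $\bar v_t(s)$ from $u_t^i(s)=\max_a(r_t+Pu^i_{t+1}+\xi_t^i)(s,a)$ gives
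\begin{equation}\label{eq:erec}
e^i_t(s)=\max_{a\in\cA(s)}\big(\xi_t^i-\Delta_t+Pe^i_{t+1}\big)(s,a),\qquad e^i_q=0,
\end{equation}
for $0\le i\le I$. So the error is itself the value function of a decision process, with rewards $\xi^i-\Delta$.Fix a policy $\pi$ on the segment, a date $t\in\{p,\dots,q-1\}$ and a state $s$. Let $(S_j)_{t\le j\le q}$ be an auxiliary Markov chain with $S_t=s$, in which $S_{j+1}$ is drawn from $P(Z_j;\cdot)$, where $Z_j:=(S_j,\pi_j(S_j))$. For an array $\phi=(\phi_j(z))$, set
\[
\cL^\pi_{t,s}[\phi]:=\mathbf E\sum_{j=t}^{q-1}\phi_j(Z_j).
\]
Here $\mathbf E$ averages over the auxiliary chain only, and the samples of the algorithm are held fixed. Let $\Lambda$ be the finite set of all these functionals. Each $\cL\in\Lambda$ is linear and positive, and $\cL[1]\le k$. We measure the defects of round $i$ by
\begin{equation}\label{eq:D}
D_i:=\max_{\cL\in\Lambda}\ \cL\big[\,|\xi^i|-\Delta\,\big].
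\end{equation}

\begin{lem}\label{lem:var}
For $0\le i\le I$, we have $\cE_i\le D_i$. Moreover, for every $\cL\in\Lambda$,
\[
\cL\big[\sigma(e^i_{\cdot+1})\big]\le\sqrt k\,\big(3D_i+2\cL[\Delta]\big).
\]
\end{lem}

\begin{proof}
We drop the index $i$. By \eqref{eq:erec}, $e_t(s)=\max_\pi\cL^\pi_{t,s}[\xi-\Delta]$ for $t<q$. This is at most $D$. Choosing $\pi=\pi^*$, for which the gaps vanish, we also get
\[
e_t(s)\ge-\cL^{\pi^*}_{t,s}\big[|\xi|\big]=-\cL^{\pi^*}_{t,s}\big[|\xi|-\Delta\big]\ge-D .
\]
Hence $\cE\le D$.

Now put $h_j:=\cE-e_j$, so that $0\le h_j\le2\cE$ and $h_q\equiv\cE$. For every $z=(s,a)$, \eqref{eq:erec} implies
\[
h_j(s)-Ph_{j+1}(z)\le\Delta_j(z)+|\xi_j(z)| .
\]
We multiply this by $h_j(s)+Ph_{j+1}(z)\in[0,4\cE]$ and obtain
\begin{align*}
\sigma^2(e_{j+1})(z)&=P(h_{j+1}^2)(z)-\big(Ph_{j+1}(z)\big)^2\\
&\le P(h^2_{j+1})(z)-h_j(s)^2+4\cE\big(\Delta_j(z)+|\xi_j(z)|\big).
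\end{align*}
Apply $\cL=\cL^\pi_{t,s}$. Since $\mathbf E[P(h_{j+1}^2)(Z_j)]=\mathbf E[h_{j+1}(S_{j+1})^2]$, the first two terms telescope to $\cE^2-h_t(s)^2\le\cE^2$. Write $X:=\cL[\Delta]\ge0$. By \eqref{eq:D}, $\cL[|\xi|]\le D+X$. Therefore
\[
\cL\big[\sigma^2(e_{\cdot+1})\big]\le\cE^2+4\cE(D+2X)\le5D^2+8DX\le(3D+2X)^2 .
\]
The Cauchy--Schwarz inequality and $\cL[1]\le k$ complete the proof.
\end{proof}

Lemma~\ref{lem:var} holds for every outcome of the samples and for all policies at once. No union bound over policies is therefore needed in the next step.

\begin{lem}\label{lem:D}
In case {\rm(D)}, let $m=200k\ell$. If \eqref{eq:bern} holds for all $i,t,z$, then $\cE_i\le3T^2\,2^{-i}$ for $0\le i\le I$.
\end{lem}

\begin{proof}
Let $i\ge1$, $\cL\in\Lambda$ and $X:=\cL[\Delta]$. We apply $\cL$ to \eqref{eq:bern} and use $\sigma(w^i_{t+1})\le\sigma(e^i_{t+1})+\sigma(e^{i-1}_{t+1})$. Lemma~\ref{lem:var}, for the rounds $i$ and $i-1$, gives
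\begin{align*}
\cL\big[|\xi^i|\big]
&\le\sqrt{\frac{2k\ell}m}\,\big(3D_i+3D_{i-1}+4X\big)+\frac{4k\ell}{3m}\,(D_i+D_{i-1})\\
&=\Big(\frac3{10}+\frac1{150}\Big)(D_i+D_{i-1})+\frac25X
\ \le\ \frac13(D_i+D_{i-1})+X .
\end{align*}
Subtracting $X$ and maximizing over $\cL$, we get $D_i\le(D_i+D_{i-1})/3$. As $D_i$ is finite, this means $D_i\le D_{i-1}/2$. Finally, $D_0\le3Tk\le3T^2$ by \eqref{eq:init}, and $\cE_i\le D_i$.
\end{proof}

\subsection{Error in the linear case}\label{sec:L}

Without a maximum, the sampling errors stay centered, and a constant sample size is enough.

\begin{lem}\label{lem:L}
In case {\rm(L)} with $m=10$, we have $\E[\cE_i]\le3\sqrt N\,T^3\,2^{-i}$ for $1\le i\le I$.
\end{lem}

\begin{proof}
All random variables below take finitely many values. We have $e^i_t=Pe^i_{t+1}+\xi_t^i$. Given the samples drawn before $\widehat P^i_t$, the variable $\xi^i_t(s)$ is centered with variance $\sigma^2(w^i_{t+1})(s)/m$, by \eqref{eq:defect}. Hence, for $i\ge1$ and entrywise,
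\begin{equation}\label{eq:lin}
\E\big[(e^i_t)^2\big]=P\,\E\big[(e^i_{t+1})^2\big]-\E\big[\sigma^2(e^i_{t+1})\big]+\frac1m\,\E\big[\sigma^2(w^i_{t+1})\big].
\end{equation}
Fix a date $t_0\in\{p,\dots,q-1\}$ and a state $s_0$. Let $\mu_t$ be the row of $P^{t-t_0}$ with index $s_0$, and put
\[
V_i:=\sum_{t=t_0}^{q-1}\mu_t\,\E\big[\sigma^2(e^i_{t+1})\big].
\]
Multiply \eqref{eq:lin} by $\mu_t$ and sum over $t$. We use $\mu_tP=\mu_{t+1}$, $e^i_q=0$ and $\sigma^2(w^i_{t+1})\le2\sigma^2(e^i_{t+1})+2\sigma^2(e^{i-1}_{t+1})$ to obtain
\[
\E\big[e^i_{t_0}(s_0)^2\big]+V_i\le\tfrac15(V_i+V_{i-1}).
\]
It follows that $V_i\le V_{i-1}/4$ and $\E[e^i_{t_0}(s_0)^2]\le V_{i-1}/5\le4^{-i}V_0$. By \eqref{eq:init}, $V_0\le k\cE_0^2\le9T^5$. Summing over the at most $NT$ pairs $(t_0,s_0)$ gives $\E[\cE_i^2]\le9NT^6\,4^{-i}$, and Jensen's inequality yields the claim.
\end{proof}

\subsection{Final bounds}\label{sec:final}

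\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:par}, $2^{-I}\le\eta/(36NT^3)$. In cases (G) and (D), we combine \eqref{eq:crude} with Lemmas~\ref{lem:conc}, \ref{lem:G} and~\ref{lem:D}. With probability at least $1/2$,
\[
\max_{p\le t<q}\|\xi^I_t\|\le18\,T^2\,2^{-I}\le\eta .
\]
In case (L), \eqref{eq:crude} and Lemma~\ref{lem:L} give
\[
\E\Big[\max_{p\le t<q}\|\xi^I_t\|\Big]\le18\sqrt N\,T^3\,2^{-I}\le\eta/2,
\]
and we apply Markov's inequality. So in all cases an attempt is accepted with conditional probability at least $1/2$, and each segment needs at most two attempts on average.

An attempt uses $I+1$ matrix products, padded with zero columns if the segment is shorter than $k$. It also uses at most $Ik$ empirical matrices and at most $(I+1)k$ evaluations of the maps $F_t$. Its cost is therefore $O(I(\MM(n,N,k)+knm+kc_F))$. The preprocessing for the alias method is absorbed, as $\MM(n,N,k)\ge nN$. Summing over the segments gives \eqref{eq:cost}. The output is an $\eta$-solution by step 3).
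\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:mdp} and~\ref{thm:other}]
Take $\eta=\varepsilon/(2T)$. By Lemma~\ref{lem:eta}, the output has the required accuracy, and it remains to evaluate \eqref{eq:cost}.

First let $k=T$. The sampling term $knm$ is $O(NT)$ in case (L), $\Ot(nT^2)$ in case (D), and $\Ot(nT^3)$ in case (G). It is thus $\Ot(\MM(n,N,T))$ for all $T$, for $T\le\sqrt N$, and for $T\le N^{1/3}$, respectively. Splitting $P$ into square blocks and using $\omega(0.321)=2$ gives the second statement of Theorem~\ref{thm:mdp}(i).

For Theorem~\ref{thm:mdp}(ii), let $k=\min\{T,\lceil N^{0.528}\rceil\}$. By \eqref{eq:omega}, both $\MM(n,N,k)$ and $nk^2$ are $O(nN^{1.056})$, and there are at most $1+TN^{-0.528}$ segments.

For the last bound in Theorem~\ref{thm:other}(ii), let $k=\min\{T,\lceil N^{0.335}\rceil\}$. Both $\MM(n,N,k)$ and $nk^3$ are $O(nN^{1.005})$, there are at most $1+TN^{-0.335}$ segments, and $\lceil T/k\rceil k\le2T$.
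\end{proof}

\subsection{Rounding errors}\label{sec:round}

The samples drawn within an attempt do not depend on the computed values. We can therefore compare an exact and an inexact run that start from the same $u_q$ and use the same samples.

\begin{lem}\label{lem:round}
Suppose that each $g^i_t$ with $i\ge1$, and each evaluation of $F_t$, is computed with an additional error of norm at most $\theta$. Then the resulting vectors satisfy
\[
\|\tilde u^I_t-u^I_t\|\le(4k)^I\theta,\qquad\|\tilde g^I_t-g^I_t\|\le4\,(4k)^I\theta .
\]
\end{lem}

\begin{proof}
Let $\rho_i:=\max_t\|\tilde u^i_t-u_t^i\|$, so that $\rho_0\le\theta$. Step 2b) and $(A_L)$ give
\[
\|\tilde g^i_t-g^i_t\|\le\theta+2\rho_{i-1}+\|\tilde u^i_{t+1}-u^i_{t+1}\|,\qquad
\|\tilde u_t^i-u_t^i\|\le\theta+\|\tilde g^i_t-g^i_t\| .
\]
Hence $\rho_i\le2k(\theta+\rho_{i-1})$, and $\rho_i\le(4k)^i\theta$ by induction. The bound for $\tilde g^I_t$ follows from the first inequality.
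\end{proof}

Now let $\eta\le1/3$ and $\theta:=\eta(4k)^{-I}/6$. Carry out the test in step 3) with error at most $\theta$ and with the threshold $2\eta$. By Lemma~\ref{lem:round}, the inexact attempt is accepted whenever the exact one is. Accepted vectors satisfy $\|\tilde u_t-F_t(P\tilde u_{t+1})\|\le2\eta+2\theta\le3\eta$. So \eqref{eq:check} remains valid, and the proof of Lemma~\ref{lem:eta} goes through with $3\eta$ in place of $\eta$.

It remains to bound the size of the numbers. The quantities $U_i:=\max_t\|\tilde u^i_t\|$ satisfy $U_0\le3T$ and $U_i\le3T+2k(1+U_{i-1})$, so $U_i\le3T(4k)^i$. It therefore suffices to keep $O(I\log(2k))$ binary digits of $P$ and of the iterates in steps 2a) and 3). After scaling, all matrix products in Algorithm~\ref{alg} are products of integer matrices whose entries have polylogarithmic length.

\end{document}
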